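\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\dbar}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}

\begin{document}

\title[A short proof of the $H^2$-Corona theorem]{A short proof of the $H^2$-Corona theorem on delta-regular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Xing that the $H^2$-Corona problem on a delta-regular domain in $\mathbb C^n$ is solvable with the bound $C\delta^{-1-q}|\log\delta|$. Here $q=\min\{n,m-1\}$, and $C$ does not depend on the number $m$ of generators. Wolff's integration by parts is applied to one scalar function, and no density theorem for constrained forms is needed.

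\bigskip
\noindent{\sc Mathematics Subject Classification} (2020): 32A35, 32W05.

\smallskip
\noindent{\sc Keywords}: Corona problem, Hardy space, delta-regular domain, Wolff's trick.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\mathbb C^n$ with $C^2$ boundary and its Hardy space $H^2(\Omega)$. For $x,y\in\mathbb C^m$, write $x\cdot y=\sum_k x_ky_k$, and let $|x|$ be the Euclidean norm. This note concerns the following division problem.

\begin{problem}[$H^2$-Corona problem]
Suppose that $g:\Omega\to\mathbb C^m$ is holomorphic and $0<\delta\le|g|\le1$. Can every $f\in H^2(\Omega)$ be written as
$$
f=g\cdot h,\qquad h\in H^2(\Omega)^{\oplus m},\qquad \|h\|_{H^2}\le C(\delta)\|f\|_{H^2}\,?
$$
\end{problem}

On the unit disc, Carleson \cite{Carleson} solved the corresponding problem for bounded functions. Wolff later found a proof based on Green's formula (see \cite{Garnett}), and Uchiyama \cite{Uchiyama} obtained the bound $C\delta^{-2}|\log\delta|$. In higher dimensions, bounded solutions need not exist even on smooth pseudoconvex domains \cite{Sibony,FS}. Solutions in Hardy spaces do exist on the ball and on strongly pseudoconvex domains; see Amar \cite{Amar} and Andersson--Carlsson \cite{AC}. Andersson \cite{Andersson,Andersson2} reached the weakly pseudoconvex domains that have a plurisubharmonic (psh) defining function. Chen and Xing extended his theorem to the following class.

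\begin{definition}[cf. \cite{ChenFu}]
We call $\Omega$ delta-regular if, for some $C^2$ defining function $\rho$ and some bounded psh function $\lambda\in C^2(\Omega)$,
\begin{equation}\label{eq:regular}
i\partial\dbar\lambda\ge\rho^{-1}i\partial\dbar\rho\quad\text{on }\Omega.
\end{equation}
\end{definition}

Pseudoconvex domains of finite type are examples, and so are domains with a defining function that is psh on the boundary \cite{ChenFu}. Our purpose is to give a short proof of the main result of \cite{ChenXing}.

\begin{theorem}[cf. \cite{ChenXing}]\label{th:Main}
Let $\Omega\subset\mathbb C^n$ be delta-regular and let $0<\delta\le1/e$. Then the answer to Problem 1 is affirmative with
$$
C(\delta)=C\delta^{-1-q}|\log\delta|,\qquad q=\min\{n,m-1\},
$$
where $C$ depends only on $\Omega$.
\end{theorem}

Recently Xing \cite{Xing} proved the same bound in $H^p$, $0<p\le2$, on every bounded pseudoconvex domain with $C^2$ boundary. That proof builds on the lemmas of \cite{ChenXing} and adds an estimate for the Levi form.

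Both proofs solve $\dbar u=v:=f\dbar(\bar g/|g|^2)$ by duality, testing against forms $\omega$ with $g\cdot\omega=0$. They first show that smooth forms satisfying both this constraint and the boundary condition are dense in the graph norm. They then differentiate $v$ along a normal vector field and estimate the result in the norm dual to a strictly positive Hessian. We avoid these steps as follows.
\begin{enumerate}
\item We pair $v$ with $\omega$ before differentiating. The pairing is the integral of a scalar function $F$, in which $\omega$ occurs only through $\sum_j\partial_jg\cdot\omega_j$. Since this expression has holomorphic coefficients, Wolff's trick reduces to the elementary inequality
$$
\Bigl|\int F\Bigr|\le C\int\operatorname{dist}(\cdot,\partial\Omega)\,(|F|+|\partial F|).
$$
No derivative of $v$ and no dual norm has to be computed.
\item This inequality needs no smoothness of $\omega$, so we never approximate constrained forms. The Leibniz rule puts each component of $\omega$ in the domain of the ordinary $\dbar^*$, where H\"ormander's scalar inequality applies.
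\item One bounded psh function serves both in the weight and in the only Carleson-type estimate that we need.
\end{enumerate}

The underlying ideas are not new. The combination of Wolff's trick with $L^2$ estimates on the kernel of $g$ is due to Andersson; see also Treil--Wick \cite{TW} for the disc. The twisted estimate goes back to Berndtsson \cite{Berndtsson} and Ohsawa--Takegoshi \cite{OT}, and Lemma \ref{lm:Skoda} is Skoda's. From \cite{ChenXing} we take the weights $(-\rho)^r$ with $r\to1$ and the function $\log(|g|^2+\delta^2)$. Formula \eqref{eq:adjoint} is found in \cite{Ohsawa,ChenXing}, with a longer proof. Identity \eqref{eq:pairing}, a vector form of the cancellation in (1), and a normal family argument like that of \S\,4 appear in \cite{Xing}. Apart from textbook facts, the only result we quote without proof is H\"ormander's inequality, Theorem \ref{th:MKH}.

\section{Preliminaries}

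Let $d$ be the distance to $\partial\Omega$, and put $\Omega_t=\{z\in\Omega:d(z)>t\}$. We write $\partial_j=\partial/\partial z_j$ and $\dbar_j=\partial/\partial\bar z_j$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Omega$ and on a fixed choice of $\rho$ and $\lambda$.

\subsection{Hardy space}
A holomorphic map $h:\Omega\to\mathbb C^m$ belongs to $H^2(\Omega)^{\oplus m}$ if
$$
\|h\|_{H^2}^2:=\limsup_{t\to0+}\int_{\partial\Omega_t}|h|^2\,d\sigma<\infty,
$$
where $d\sigma$ is surface measure (see \cite{Stein}).

Choose $0<a<1$ so small that on $\{z\in\overline\Omega:d(z)\le a\}$ the function $d$ is $C^2$, with $|\nabla d|=1$ and $a|\Delta d|\le2$ (see \cite[Lemma 14.16]{GT}). Set
$$
\varrho=\frac a3\left[(1-d/a)_+^3-1\right].
$$
Then $\varrho\in C^2(\overline\Omega)$, $-\varrho\asymp d$, and
$$
|\nabla\varrho|=(1-d/a)_+^2,\qquad \Delta\varrho=\frac2a(1-d/a)_+-(1-d/a)_+^2\,\Delta d\ge0.
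$$
For $0<t<a/2$, the function $\varrho$ has a constant value $c_t<0$ on $\partial\Omega_t$. The function $\varrho_t:=c_t-\varrho$ is positive on $\Omega_t$ and increases to $-\varrho$ as $t\downarrow0$.

\begin{lemma}\label{lm:Green}
Let $\varepsilon\ge0$, and let $w\ge0$ be a $C^2$ subharmonic function on $\Omega_\varepsilon$. Then
\begin{equation}\label{eq:means}
\int_{\partial\Omega_t}w\,d\sigma\le4\int_{\partial\Omega_s}w\,d\sigma,\qquad \varepsilon<s\le t<a/2.
\end{equation}
If $\varepsilon=0$, then also
\begin{equation}\label{eq:potential}
\int_\Omega d\,\Delta w\lesssim\limsup_{t\to0+}\int_{\partial\Omega_t}w\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Green's formula reads
$$
(1-t/a)^2\int_{\partial\Omega_t}w\,d\sigma=\int_{\Omega_t}(w\,\Delta\varrho+\varrho_t\,\Delta w).
$$
Both terms of the last integrand are nonnegative, and the right side increases as $t$ decreases. This gives \eqref{eq:means}, and monotone convergence gives \eqref{eq:potential}.
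\end{proof}

\subsection{Inequalities of Carleson and Wolff type}
The first is a variant of the computation known as Uchiyama's lemma.

\begin{lemma}\label{lm:Carleson}
If $\psi\in C^2(\Omega)$ is subharmonic and $1\le\psi\le M$, then for $f\in H^2(\Omega)$,
$$
\int_\Omega d\,\bigl(|\partial f-f\partial\psi|^2+|f|^2\Delta\psi\bigr)\lesssim e^{2M}\|f\|_{H^2}^2.
$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:potential} to $w=|f|^2\cosh\psi\le e^M|f|^2$, for which
\[
\Delta w=2e^{\psi}|\partial f+f\partial\psi|^2+2e^{-\psi}|\partial f-f\partial\psi|^2+|f|^2\sinh\psi\,\Delta\psi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:Wolff}
Let $0<t<a/2$. If a function $F$ and its distributional derivatives $\partial_jF$ are integrable on $\Omega_t$, then
$$
\Bigl|\int_{\Omega_t}F\Bigr|\lesssim\int_{\Omega_t}d\,(|F|+|\partial F|).
$$
\end{lemma}

\begin{proof}
Let $t<s<a/2$, and put $\chi=\varrho_s^2/2$ on $\Omega_s$ and $\chi=0$ elsewhere. The functions $\dbar_j\chi$ are Lipschitz with compact support in $\Omega_t$, so
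$$
\int_{\Omega_s}F\,\Delta\chi=-4\sum_j\int_{\Omega_s}\partial_jF\,\dbar_j\chi.
$$
On $\Omega_s$ we have $|\nabla\chi|\lesssim d$ and $\Delta\chi=|\nabla\varrho|^2-\varrho_s\Delta\varrho=1+O(d)$. This proves the inequality on $\Omega_s$. Now let $s\downarrow t$.
\end{proof}

\subsection{Inequalities of H\"ormander and Skoda}
Let $\omega=\sum_{j=1}^n\omega_j\,d\bar z_j$ be a $(0,1)$-form with coefficients $\omega_j$ in $\mathbb C^m$. We denote the Hermitian product of vectors, and of forms, by $\langle\cdot,\cdot\rangle$. For a real $C^2$ function $\Phi$, put
$$
\mathcal L_\Phi(\omega)=\sum_{j,k}\partial_j\dbar_k\Phi\,\langle\omega_j,\omega_k\rangle,\qquad
|\overline\nabla\omega|^2=\sum_{j,k}|\dbar_k\omega_j|^2.
$$

Let $U$ be bounded and pseudoconvex with $C^2$ boundary, and let $\Phi\in C^2(\overline U)$. Write $(\cdot,\cdot)_\Phi=\int_U\langle\cdot,\cdot\rangle e^{-\Phi}$. Let $\dbar^*_\Phi$ be the Hilbert space adjoint, for this inner product, of the maximal operator $\dbar$ on $L^2(U)^{\oplus m}$. Its domain does not depend on $\Phi$, and on that domain
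\begin{equation}\label{eq:formal}
\dbar^*_\Phi\omega=-\sum_j\partial_j\omega_j+\sum_j(\partial_j\Phi)\,\omega_j.
\end{equation}

\begin{theorem}[{cf. \cite[Propositions 2.1.1 and 2.1.2]{Hormander}}]\label{th:MKH}
If $\omega\in\Dom\dbar^*_\Phi$ and $\dbar\omega=0$, then all $\dbar_k\omega_j$ are square integrable on $U$, and
$$
\int_U\bigl(\mathcal L_\Phi(\omega)+|\overline\nabla\omega|^2\bigr)e^{-\Phi}\le\int_U|\dbar^*_\Phi\omega|^2e^{-\Phi}.
$$
\end{theorem}

This is the scalar Morrey--Kohn--H\"ormander inequality, summed over the $m$ components. In \cite{Hormander} it is proved for $C^1$ forms in $\Dom\dbar^*_\Phi$, with $\int_U|\dbar\omega|^2e^{-\Phi}$ added on the right, and such forms are shown to be dense in the graph norm. Applying it to differences of approximating forms gives the version above.

For $g$ as in Problem 1, define the scalar function
$$
B\omega=\sum_j\partial_jg\cdot\omega_j.
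$$
We write $g\cdot\omega=0$ to mean that $g\cdot\omega_j=0$ for all $j$.

\begin{lemma}[cf. \cite{Skoda}]\label{lm:Skoda}
If $g\cdot\omega=0$, then $|B\omega|^2\le q\,|g|^2\,\mathcal L_{\log|g|^2}(\omega)$.
\end{lemma}

\begin{proof}
Fix a point, and let $e_1,\dots,e_{m-1}$ be an orthonormal basis of $K=\{x:g\cdot x=0\}$. Together with $\bar g/|g|$, these vectors form an orthonormal basis of $\mathbb C^m$. Hence
$$
|g|^2\,\partial_j\dbar_k\log|g|^2=\langle\partial_jg,\partial_kg\rangle-\frac{(\partial_jg\cdot\bar g)\,\overline{(\partial_kg\cdot\bar g)}}{|g|^2}
=\sum_\alpha(\partial_jg\cdot e_\alpha)\,\overline{(\partial_kg\cdot e_\alpha)}.
$$
So the map $A:K\to K$, $Ax=\sum_j(\partial_jg\cdot x)\,\omega_j$, has squared Hilbert--Schmidt norm $|g|^2\mathcal L_{\log|g|^2}(\omega)$. Its trace is $B\omega$ and its rank is at most $q$. Compute the trace in an orthonormal basis of the range of $A$ and use the Cauchy--Schwarz inequality.
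\end{proof}

\section{Division on interior subdomains}

Let $\Omega$, $g$, $f$ and $\delta$ be as in Theorem \ref{th:Main}. If $m=1$ we take $h=f/g$, so assume $m\ge2$. Set
$$
\ell=|\log\delta|\ge1,\qquad\gamma=\bar g/|g|^2.
$$
The map $f\gamma$ is a smooth solution of $g\cdot h=f$. We correct it on each subdomain $\Omega_\varepsilon$.

\begin{proposition}\label{prop:division}
For $0<\varepsilon<a/2$ and $0<r<1$, there is $u\in L^2(\Omega_\varepsilon)^{\oplus m}$ such that $\dbar u=\dbar(f\gamma)$, $g\cdot u=0$ and
$$
(1-r)\int_{\Omega_\varepsilon}|u|^2d^{-r}\lesssim\delta^{-2-2q}\,\ell^2\,\|f\|_{H^2}^2.
$$
\end{proposition}

By \eqref{eq:regular}, $\lambda-\log(-\rho)$ is a psh exhaustion of $\Omega$. Therefore $-\log d$ is psh \cite[Theorem 2.6.7]{HormanderBook}, and $U:=\Omega_\varepsilon$ is pseudoconvex with $C^2$ boundary. We may add a constant to $\lambda$ and rescale $\rho$ so that $\lambda\ge3$ and $-1\le\rho<0$ on $\Omega$. Then $d\lesssim(-\rho)^r\asymp d^r$, uniformly in $r$. Define
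$$
\psi=\lambda+|z|^2+\ell^{-1}\log(|g|^2+\delta^2),\qquad\varphi=\psi+q\log|g|^2.
$$
The last term of $\psi$ lies in $[-2,1]$, so
\begin{equation}\label{eq:size}
1\le\psi\lesssim1,\qquad 1\lesssim e^{-\varphi}\le\delta^{-2q}.
\end{equation}
The function $x\mapsto\log(e^x+\delta^2)$ is convex, with slope at least $1/2$ where $e^x\ge\delta^2$. Consequently
\begin{equation}\label{eq:hessian}
i\partial\dbar\varphi\ge i\partial\dbar\lambda+\Bigl(q+\frac1{2\ell}\Bigr)i\partial\dbar\log|g|^2.
\end{equation}
Put $|\partial g|^2=\sum_j|\partial_jg|^2$. Since $|\partial|g|^2|\le|g||\partial g|$, we have
$$
\Delta\log(|g|^2+\delta^2)\ge\frac{4\delta^2|\partial g|^2}{(|g|^2+\delta^2)^2}\ge\frac{\delta^2|\partial g|^2}{|g|^4},
$$
and so
\begin{equation}\label{eq:laplacian}
\delta^{-2}\ell\,\Delta\psi\ge\frac1{|g|^2}+\frac{|\partial g|^2}{|g|^4}.
\end{equation}

Consider the following Hilbert spaces, both with the inner product $(\cdot,\cdot)_\varphi$:
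$$
\mathcal H=\{u\in L^2(U)^{\oplus m}:g\cdot u=0\},\qquad
\mathcal Z=\{\omega\in L^2_{(0,1)}(U)^{\oplus m}:g\cdot\omega=0,\ \dbar\omega=0\}.
$$
As $g$ is holomorphic, $\dbar$ defines a closed operator $T:\mathcal H\to\mathcal Z$. It is densely defined, because the orthogonal projection $b\mapsto b-(g\cdot b)\gamma$ onto $\mathcal H$ preserves test functions. Every $\omega\in\mathcal Z$ has coefficients pointwise orthogonal to $\bar g$. Only the numerator of $\gamma$ therefore contributes when $\dbar\gamma$ is paired with $\omega$:
\begin{equation}\label{eq:pairing}
\langle\dbar\gamma,\omega\rangle=\overline{B\omega}/|g|^2.
\end{equation}

\begin{lemma}\label{lm:basic}
If $\omega\in\Dom T^*$, then $|\overline\nabla\omega|\in L^2(U)$ and
$$
\int_U d\,\Bigl(\frac{|B\omega|^2}{|g|^2}+|\overline\nabla\omega|^2\Bigr)e^{-\varphi}\lesssim\frac{\ell}{1-r}\int_U(-\rho)^r|T^*\omega|^2e^{-\varphi}.
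$$
\end{lemma}

\begin{proof}
Take any $b\in L^2(U)^{\oplus m}$ with $\dbar b$ square integrable, and write $b=b_0+(g\cdot b)\gamma$. Then $b_0\in\Dom T$ and
$$
\dbar b=Tb_0+\gamma\,\dbar(g\cdot b)+(g\cdot b)\,\dbar\gamma.
$$
The middle term is orthogonal to $\omega$. Also $(b_0,T^*\omega)_\varphi=(b,T^*\omega)_\varphi$, since $T^*\omega\in\mathcal H$. By \eqref{eq:pairing}, we get $(\dbar b,\omega)_\varphi=(b,\,T^*\omega+(B\omega)\gamma)_\varphi$. In other words, $\omega\in\Dom\dbar^*_\varphi$ and
\begin{equation}\label{eq:adjoint}
\dbar^*_\varphi\omega=T^*\omega+(B\omega)\gamma.
\end{equation}

Now let $\Phi=\varphi-r\log(-\rho)$ and $\nu=(-\rho)^{-1}\sum_j(\partial_j\rho)\,\omega_j$. By \eqref{eq:formal} and \eqref{eq:adjoint}, we have $\dbar^*_\Phi\omega=T^*\omega+r\nu+(B\omega)\gamma$. Both $T^*\omega$ and $\nu$ are pointwise orthogonal to $\gamma$, so
$$
|\dbar^*_\Phi\omega|^2=|T^*\omega+r\nu|^2+\frac{|B\omega|^2}{|g|^2}\le\frac{|T^*\omega|^2}{1-r}+r|\nu|^2+\frac{|B\omega|^2}{|g|^2}.
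$$
By \eqref{eq:regular} and the plurisubharmonicity of $\lambda$, we have $\mathcal L_\lambda(\omega)-r\rho^{-1}\mathcal L_\rho(\omega)\ge0$. Together with \eqref{eq:hessian} and Lemma \ref{lm:Skoda}, this gives
$$
\mathcal L_\Phi(\omega)=\mathcal L_\varphi(\omega)-r\rho^{-1}\mathcal L_\rho(\omega)+r|\nu|^2\ge r|\nu|^2+\Bigl(1+\frac1{2q\ell}\Bigr)\frac{|B\omega|^2}{|g|^2}.
$$
Insert these two bounds into Theorem \ref{th:MKH} and cancel the common terms:
$$
\int_U\Bigl(\frac1{2q\ell}\frac{|B\omega|^2}{|g|^2}+|\overline\nabla\omega|^2\Bigr)(-\rho)^re^{-\varphi}\le\frac1{1-r}\int_U|T^*\omega|^2(-\rho)^re^{-\varphi}.
$$
The lemma follows, since $q\le n$ and $d\lesssim(-\rho)^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:division}]
The form $v=\dbar(f\gamma)=f\dbar\gamma$ is closed and $g\cdot v=\dbar f=0$, so $v\in\mathcal Z$. Let $\omega\in\Dom T^*$. By \eqref{eq:pairing},
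$$
(v,\omega)_\varphi=\int_UF,\qquad F=f\,e^{-\psi}|g|^{-2q-2}\,\overline{B\omega}.
$$
The coefficients $\partial_jg$ of $B$ are holomorphic. Hence $\dbar_k(B\omega)=B(\dbar_k\omega)$ in the sense of distributions, and
$$
\partial_kF=\frac{e^{-\varphi}}{|g|^2}\Bigl[\bigl(\partial_kf-f\partial_k\psi-(q+1)f\,\partial_k\log|g|^2\bigr)\overline{B\omega}+f\,\overline{B(\dbar_k\omega)}\Bigr].
$$
Thus $F$ and $\partial_kF$ are integrable on $U$, and
$$
|F|+|\partial F|\lesssim P\,\Bigl(\frac{|B\omega|}{|g|}+|\overline\nabla\omega|\Bigr)e^{-\varphi},\qquad
P:=\frac{|f|+|\partial f-f\partial\psi|}{|g|}+\frac{|f||\partial g|}{|g|^2}.
$$
By \eqref{eq:laplacian}, $P^2\le3\delta^{-2}\ell\,(|\partial f-f\partial\psi|^2+|f|^2\Delta\psi)$. So Lemma \ref{lm:Carleson} and \eqref{eq:size} give
$$
\int_Ud\,P^2e^{-\varphi}\lesssim\delta^{-2-2q}\,\ell\,\|f\|_{H^2}^2.
$$
Lemma \ref{lm:Wolff}, the Cauchy--Schwarz inequality and Lemma \ref{lm:basic} now yield
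$$
|(v,\omega)_\varphi|^2\lesssim N\int_U(-\rho)^r|T^*\omega|^2e^{-\varphi},\qquad N:=\frac{\delta^{-2-2q}\ell^2\|f\|_{H^2}^2}{1-r}.
$$

Hence $(-\rho)^{r/2}T^*\omega\mapsto(\omega,v)_\varphi$ is a well-defined bounded functional on a subspace of $\mathcal H$. It is represented by some $u_0\in\mathcal H$ with $(u_0,u_0)_\varphi\lesssim N$. Then $u=(-\rho)^{r/2}u_0$ satisfies $(T^*\omega,u)_\varphi=(\omega,v)_\varphi$ for all $\omega\in\Dom T^*$. Since $T^{**}=T$, this means $Tu=v$. Finally, \eqref{eq:size} gives $\int_U|u|^2d^{-r}\lesssim(u_0,u_0)_\varphi\lesssim N$.
\end{proof}

\section{Passage to the whole domain}

\begin{proof}[Proof of Theorem \ref{th:Main}]
For large $j$, let $u^j$ be given by Proposition \ref{prop:division} with $\varepsilon=2^{-j}$ and $r=1-1/j$. Then $h^j=f\gamma-u^j$ is holomorphic on $\Omega_{2^{-j}}$ and $g\cdot h^j=f$.

Fix $0<t<a/2$ and suppose $2^{-j}<t$. We have $\frac1j\int_{2^{-j}}^ts^{-r}\,ds=t^{1/j}-\frac12$. Using \eqref{eq:means} for $|h^j|^2$ and the coarea formula, we obtain
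\begin{align*}
\Bigl(t^{1/j}-\frac12\Bigr)\int_{\partial\Omega_t}|h^j|^2\,d\sigma
&\le\frac4j\int_{\{2^{-j}<d<t\}}|h^j|^2d^{-r}\\
&\le\frac8{j\delta^2}\int_{\{d<t\}}|f|^2d^{-r}+\frac8j\int_{\Omega_{2^{-j}}}|u^j|^2d^{-r}\\
&\lesssim\delta^{-2-2q}\ell^2\|f\|_{H^2}^2.
\end{align*}
In the last step we used Proposition \ref{prop:division} and the bound $\int_{\partial\Omega_s}|f|^2\,d\sigma\le4\|f\|_{H^2}^2$, which also follows from \eqref{eq:means}. As $t^{1/j}\to1$,
\begin{equation}\label{eq:final}
\limsup_{j\to\infty}\int_{\partial\Omega_t}|h^j|^2\,d\sigma\lesssim\delta^{-2-2q}\ell^2\|f\|_{H^2}^2,
\end{equation}
with a constant independent of $t$.

On $\Omega_t$, the subharmonic function $|h^j|^2$ is dominated by the Poisson integral of its boundary values. So the sequence $(h^j)$ is locally bounded in $\Omega$, and a subsequence converges locally uniformly to a holomorphic map $h$ with $g\cdot h=f$. By \eqref{eq:final}, $\|h\|_{H^2}\lesssim\delta^{-1-q}|\log\delta|\,\|f\|_{H^2}$. None of the constants depends on $m$.
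\end{proof}

\section{A remark on delta-regularity}

Apart from implying pseudoconvexity, condition \eqref{eq:regular} was used once, to control the term $r\rho^{-1}\mathcal L_\rho(\omega)$ in Lemma \ref{lm:basic}. On an arbitrary bounded pseudoconvex domain with $C^2$ boundary, Xing \cite[Lemma 3.1 and Proposition 3.2]{Xing} controls the integral of this term by a further integration by parts. That step is not needed for Theorem \ref{th:Main}, and we have neither used nor simplified it.

\end{document}
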